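# A short linear proof of the Riemannian ZAS inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bray and Jauregui bounded the ADM mass of an asymptotically flat 3-manifold of nonnegative scalar curvature from below by the mass of its zero area singularities (ZAS). Their proof uses the Riemannian Penrose inequality and assumes an unproved "conformal conjecture". We prove their theorem, including its case of equality, with neither ingredient. We solve a linear boundary value problem for the Dirac operator and then apply the maximum principle and Hölder's inequality. There is no restriction on topology, on orientability, or on the number of singularities.

## 1. Introduction

### The theorem

All 3-manifolds are connected. *Asymptotically flat* means that the complement of a compact set is $\mathbb R^3$ minus a ball, on which
$$g_{ij}-\delta_{ij}=O_2(r^{-\tau}),\qquad R=O(r^{-q}),\qquad \tau>\tfrac12,\quad q>3 .$$
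We may assume $\tau<1$. The ADM mass is denoted by $m(g)$.

We recall the definitions of [BJ]. Let $M$ have compact nonempty boundary $\Sigma$, and let $g$ be a smooth asymptotically flat metric on $M\setminus\Sigma$. A *graph* is the graph of a smooth positive function in a collar $\Sigma\times[0,\epsilon)$. The boundary consists of *zero area singularities* if the areas of graphs $\Sigma_n$ tend to zero whenever $\Sigma_n\to\Sigma$ in $C^1$.

The *potential* $\varphi_{\Sigma'}$ of a graph $\Sigma'$ is the harmonic function outside $\Sigma'$ that vanishes on $\Sigma'$ and tends to $1$ at infinity. Put
$$I_g(\Sigma')=\int_{\Sigma'}|\nabla\varphi_{\Sigma'}|^{4/3},\qquad 
m_{\rm reg}(\Sigma')=-\frac14\Big(\frac{I_g(\Sigma')}{\pi}\Big)^{3/2}=-2\Big(\frac{I_g(\Sigma')}{4\pi}\Big)^{3/2},$$
and
$$m_{\rm ZAS}(\Sigma)=\sup_{\Sigma_n\to\Sigma\text{ in }C^1}\ \limsup_{n\to\infty}\ m_{\rm reg}(\Sigma_n).$$

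A *global harmonic resolution* is a representation $g=\varphi^4h$, where $h$ is asymptotically flat and smooth up to $\Sigma$, and $\varphi$ is the $h$-potential of $\Sigma$. We call $(M,g)$ a *Schwarzschild ZAS* if a diffeomorphism identifies it with
$$\big(\{|x|\ge\rho\},\ (1-\rho/|x|)^4\delta\big)$$
for some $\rho>0$. Its ADM mass is $-2\rho$.

**Theorem 1 (Riemannian ZAS inequality).** *Suppose that $R_g\ge0$ and that $\Sigma=\partial M$ consists of zero area singularities. Then*
$$m(g)\ge m_{\rm ZAS}(\Sigma).$$
*If $\Sigma$ has a global harmonic resolution, then equality holds if and only if $(M,g)$ is a Schwarzschild ZAS.*

This comprises both main theorems of [BJ, §5.1], with the conformal conjecture removed from the hypotheses. We deduce it from a statement about smooth metrics.

**Theorem 2.** *Let $(N,h)$ be an asymptotically flat 3-manifold, smooth up to its compact nonempty boundary $\Sigma$, with $R_h\ge0$ and ADM mass $m$. Let $\varphi=1-c/r+o(1/r)$ be the potential of $\Sigma$, and let $I=\int_\Sigma|\nabla\varphi|^{4/3}$. Then*
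$$m-2c\ \ge\ -2\Big(\frac I{4\pi}\Big)^{3/2}.\tag{1}$$
*If equality holds, then $(N,\varphi^4h)$ is a Schwarzschild ZAS.*

### Previous results

The inequality was introduced by Bray. In [BJ] it is deduced from two inputs. The first is Bray's Riemannian Penrose inequality for possibly disconnected horizons [Br], which rests on the positive mass theorem, minimal surface theory and a conformal flow. The second is the conformal conjecture. Jauregui [J1] and Kumar [K] proved a version of that conjecture under extra assumptions, which include the boundedness of a maximizing conformal factor. I know of no proof of it in general.

The following results were known unconditionally.

- Robbins [Ro] proved the inequality for connected $\Sigma$, using the weak inverse mean curvature flow of Huisken and Ilmanen.
- Lam [L] proved a version for graphs in Minkowski space.
- Jauregui [J2] proved a non-sharp version for conformally flat manifolds.
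- For orientable $N$ with $\Sigma$ connected and $H_2(N,\Sigma)=0$, Miao [M] proved
$$\frac m{2c}\ge1-\Big(\frac1{4\pi}\int_\Sigma|\nabla\varphi|^2\Big)^{1/2}.\tag{2}$$
This agrees with (1) when $|\nabla\varphi|$ is constant on $\Sigma$. His proof applies Gauss–Bonnet to the level sets of $\varphi$, and needs them to be connected.

### What is new

To my knowledge this is the first unconditional proof of Theorem 1. It uses no minimal surfaces, geometric flows or monotonicity formulas. It invokes neither the Penrose inequality nor the positive mass theorem, and it uses no result of [BJ]. Its only inputs are linear elliptic theory and the standard facts in §2.

As a by-product, (2) holds without topological hypotheses. It follows from (1) because Hölder's inequality gives $I\le(4\pi c)^{2/3}(\int_\Sigma|\nabla\varphi|^2)^{1/3}$.

The new idea is to pair Witten's asymptotically constant spinor $\psi$ with a *decaying* harmonic spinor $\eta$ of the same length on $\Sigma$. One harmonic function then controls both $|\psi|^{1/2}$ and $|\eta|^{1/2}$. The bound on $\psi$ estimates the mass. The bound on $\eta$ gives an area estimate, which takes the place of the Penrose inequality and the conjecture.

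Several ingredients are borrowed. The spinor method is Witten's [W]. Herzlich [H] and Raulot [Ra] used it on manifolds with boundary, under hypotheses on the mean curvature. Subharmonicity of small powers of the norm goes back to Stein and Weiss [SW], and is an instance of a refined Kato inequality [CGH]. The boundary condition is the MIT bag condition; see [HMR]. The pair $(\psi,\eta)$ is modelled on the Szegő and Garabedian kernels of a plane domain [G]. Hölder's inequality with exponents $4$ and $4/3$, and the reduction to smooth boundaries, also appear in [BJ].

## 2. Standard tools

In §§2–4, $(N,h)$ is as in Theorem 2. We write $S_r$ for a large coordinate sphere and $N_r$ for the compact region inside it. On $\Sigma$ and on $S_r$, the unit normal $\nu$ points toward infinity.

### Harmonic functions

Every continuous function on $\Sigma$ has a unique harmonic extension $v$ tending to $0$ at infinity. It satisfies $v=a/r+o(1/r)$ for a constant $a$, and this expansion may be differentiated once [Ba]. By Hopf's lemma, $\partial_\nu\varphi=|\nabla\varphi|>0$ on $\Sigma$. Green's identity for $v$ and $\varphi$ on $N_r$, with $r\to\infty$, gives
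$$4\pi a=\int_\Sigma v\,|\nabla\varphi| .\tag{3}$$
This passes from smooth to continuous boundary data by uniform approximation, since $|v|\le(1-\varphi)\max_\Sigma|v|$. Taking $v=1-\varphi$ gives $4\pi c=\int_\Sigma|\nabla\varphi|>0$.

### Spinors

If $N$ is orientable, then it is spin, and we use its complex spinor bundle.

Otherwise we use the spinor bundle of $V=TN\oplus\det TN$, with Clifford multiplication restricted to $TN$. The bundle $V$ is spin, because $w_1(V)=0$ and $w_2(V)=w_2(N)+w_1(N)^2=0$. The last equality is Wu's relation for closed 3-manifolds, applied to the double of $N_r$. Since $\det TN$ is flat, all local formulas are the same as in the orientable case.

Clifford multiplication is skew-Hermitian, with $X\cdot X\cdot=-|X|^2$. Let $D=\sum e_j\cdot\nabla_{e_j}$, and call $\alpha$ *harmonic* if $D\alpha=0$. On $\Sigma$ and on $S_r$ put
$$J=i\nu\cdot,\qquad B=\nabla_\nu+\nu\cdot D=\sum_{j=1}^2\nu\cdot e_j\cdot\nabla_{e_j},$$
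where $e_1,e_2$ is an orthonormal tangent frame. Then $J$ is a Hermitian involution, and $B$ is formally self-adjoint on the surface. We use four standard facts.

**(S1) Integration by parts** [LM]. For smooth spinors $\alpha,\beta$,
$$\int_{N_r}\big(\langle D\alpha,\beta\rangle-\langle\alpha,D\beta\rangle\big)=\int_{S_r}\langle\nu\cdot\alpha,\beta\rangle-\int_\Sigma\langle\nu\cdot\alpha,\beta\rangle .$$
In particular, $\int_\Sigma\langle J\alpha,\beta\rangle=\int_{S_r}\langle J\alpha,\beta\rangle$ if both spinors are harmonic.

**(S2) The Lichnerowicz formula** [LM]. We have $D^2=\nabla^*\nabla+R/4$. So a harmonic spinor satisfies
$$\tfrac12\Delta|\alpha|^2=|\nabla\alpha|^2+\tfrac R4|\alpha|^2,$$
and a smooth compactly supported spinor satisfies
$$\int_N\big(|\nabla\chi|^2+\tfrac R4|\chi|^2-|D\chi|^2\big)=-\int_\Sigma\langle B\chi,\chi\rangle .$$

**(S3) Witten's expression for the mass** ([W], [Ba, §6]). Trivialize the spinor bundle on the end using the orthonormalized coordinate frame. A constant unit spinor $\psi_0$ satisfies $\nabla\psi_0=O_1(r^{-1-\tau})$ and
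$$\lim_{r\to\infty}\int_{S_r}\langle B\psi_0,\psi_0\rangle=4\pi m .$$

**(S4) Boundary regularity** [BB, §7.2 and Theorems 7.17, 7.20]. For $X$ tangent to $\Sigma$, the symbol $\nu\cdot X\cdot$ anticommutes with $J$. Hence each of the two conditions $J\chi=\pm\chi$ on $\Sigma$ is an elliptic boundary condition for $D$. For either condition, the following spinors are therefore smooth up to $\Sigma$:

- every $\chi\in H^1_{\rm loc}$ that satisfies the condition and has $D\chi$ smooth;
- every $\xi\in L^2$ that is orthogonal to $D\chi$ for all smooth compactly supported $\chi$ satisfying the condition.

In the case of equality we use two further textbook facts [LM]. If $\alpha$ is harmonic for $h$, then $u^{-2}\alpha$ is harmonic for $u^4h$, under the usual isometric identification of spinor bundles. A metric with a nonzero parallel spinor is Ricci-flat, and hence flat in dimension three.

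## 3. Two lemmas

**Lemma 3 (comparison).** *Let $\alpha$ be a harmonic spinor and $u$ a harmonic function, both continuous up to $\Sigma$. Suppose that $z=u-|\alpha|^{1/2}$ vanishes on $\Sigma$ and tends to $0$ at infinity. Then $z\ge0$. Moreover, either $z\equiv0$, or $z\ge\varepsilon/r$ near infinity for some $\varepsilon>0$.*

*Proof.* Put $t=|\alpha|$. At a point where $t>0$, choose an orthonormal frame with $\nabla t$ parallel to $e_1$. Then $|\nabla t|\le|\nabla_1\alpha|$. The equation $D\alpha=0$ gives
$$|\nabla_1\alpha|^2\le2\big(|\nabla_2\alpha|^2+|\nabla_3\alpha|^2\big).$$
Hence $|\nabla\alpha|^2\ge\frac32|\nabla t|^2$. By (S2), $t\Delta t\ge\frac12|\nabla t|^2$, which says that $\Delta t^{1/2}\ge0$.

A continuous nonnegative function that is subharmonic wherever it is positive is subharmonic. Thus $z$ is superharmonic, and $z\ge0$ by the minimum principle.

If $z\not\equiv0$, then $z>0$ in the interior. So $z\ge\varepsilon'(1-\varphi)$ on a fixed large sphere, for some $\varepsilon'>0$. The same inequality holds outside that sphere by the minimum principle, and $1-\varphi\sim c/r$. ∎

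**Lemma 4 (a pair of spinors).** *There are harmonic spinors $\psi,\eta$, smooth up to $\Sigma$, such that*
$$\eta=J\psi\ \text{ on }\Sigma,\qquad|\psi|\to1\ \text{ and }\ |\eta|\to0\ \text{ at infinity},$$
*and the Euclidean mean of $|\psi|^{1/2}$ over $S_r$ is*
$$1-\frac m{2r}+o(1/r).\tag{4}$$

*Proof.* Fix a sign. Consider the smooth compactly supported spinors with $J\chi=\pm\chi$ on $\Sigma$, and let $\mathcal H_\pm$ be their completion in the norm $\|\nabla\chi\|_{L^2}$. The Sobolev inequality on $N$, applied to $|\chi|$, embeds $\mathcal H_\pm$ continuously in $L^6$ and in $H^1_{\rm loc}$. We first show that $D:\mathcal H_\pm\to L^2$ is onto.

*The range is closed.* Let $H$ be the mean curvature of $\Sigma$. Since $\sum_{j=1}^2 e_j\cdot(\nabla_{e_j}\nu)\cdot=-H$, we have $BJ+JB=-HJ$. So $J\chi=\pm\chi$ implies $\langle B\chi,\chi\rangle=-\frac12H|\chi|^2$. By (S2),
$$\|\nabla\chi\|_{L^2}^2\le\|D\chi\|_{L^2}^2+\tfrac12\max_\Sigma|H|\int_\Sigma|\chi|^2 .$$
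The trace map $\mathcal H_\pm\to L^2(\Sigma)$ is compact, so this estimate implies that the range is closed.

*The range is dense.* Let $\xi\in L^2$ be orthogonal to the range. By (S4), $\xi$ is smooth up to $\Sigma$. By (S1), it is harmonic and satisfies $J\xi=\mp\xi$ on $\Sigma$. Therefore, for every large $r$,
$$\int_\Sigma|\xi|^2=\Big|\int_{S_r}\langle J\xi,\xi\rangle\Big|\le\int_{S_r}|\xi|^2 .$$
Since $\xi\in L^2$, this forces $\xi=0$ on $\Sigma$. Interior estimates show that $\xi\to0$ at infinity. Lemma 3 with $u=0$ gives $\xi=0$.

*Construction.* Extend the spinor $\psi_0$ of (S3) smoothly to $N$, so that it vanishes near $\Sigma$. Since $\tau>\frac12$, we have $D\psi_0\in L^2$. Choose $\chi_\pm\in\mathcal H_\pm$ with $D\chi_\pm=-D\psi_0$. These spinors are smooth by (S4). Interior Schauder estimates on rescaled annuli give
$$\sup_{S_r}\big(|\chi_\pm|+r|\nabla\chi_\pm|\big)\le C\big(r^{-1/2}\|\chi_\pm\|_{L^6(r/2<|x|<2r)}+r^{-\tau}\big)=o(r^{-1/2}).\tag{5}$$
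Set
$$\chi=\tfrac12(\chi_++\chi_-),\qquad\psi=\psi_0+\chi,\qquad\eta=\tfrac12(\chi_+-\chi_-).$$
Then $\psi$ and $\eta$ are harmonic, have the stated limits, and satisfy $J\psi=\eta$ on $\Sigma$.

*Proof of (4).* Since $D\psi=0$ and $B$ is self-adjoint, (S3) and (5) give
$$\int_{S_r}\langle\nabla_\nu\psi,\psi\rangle=\int_{S_r}\big(\langle B\psi_0,\psi_0\rangle+2\operatorname{Re}\langle B\psi_0,\chi\rangle+\langle B\chi,\chi\rangle\big)\longrightarrow4\pi m .$$
We have $|\psi|=1+o(r^{-1/2})$, $\nabla\psi=o(r^{-3/2})$ and $h-\delta=o(r^{-1/2})$. Hence
$$\partial_r|\psi|^{1/2}=\tfrac12\operatorname{Re}\langle\nabla_\nu\psi,\psi\rangle+o(r^{-2}),$$
and passing to the Euclidean area element changes the integral over $S_r$ by $o(1)$. So the mean of $|\psi|^{1/2}$ has $r$-derivative $(m/2+o(1))r^{-2}$. Integrating from infinity gives (4). ∎

## 4. Proof of Theorem 2

### The inequality

Take $\psi,\eta$ from Lemma 4. Let $v=a/r+o(1/r)$ be the decaying harmonic function with
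$$v=|\psi|^{1/2}=|\eta|^{1/2}\quad\text{on }\Sigma,$$
and put $u=\varphi+v$. By Lemma 3,
$$|\psi|^{1/2}\le u,\qquad|\eta|^{1/2}\le v .\tag{6}$$

Average the first inequality over $S_r$ and use (4). Comparing the coefficients of $1/r$ gives $-m/2\le a-c$, that is,
$$m-2c\ge-2a .\tag{7}$$

By (S1) and the second inequality in (6),
$$\int_\Sigma v^4=\int_\Sigma\langle J\psi,\eta\rangle=\lim_{r\to\infty}\int_{S_r}\langle J\psi,\eta\rangle\le\lim_{r\to\infty}\int_{S_r}|\psi|\,v^2=4\pi a^2 .\tag{8}$$

By (3), Hölder's inequality and (8),
$$(4\pi a)^4=\Big(\int_\Sigma v|\nabla\varphi|\Big)^4\le I^3\int_\Sigma v^4\le4\pi a^2I^3 .\tag{9}$$
Thus $a\le(I/4\pi)^{3/2}$. Together with (7), this proves (1).

### The case of equality

Suppose that equality holds in (1). Then $a=(I/4\pi)^{3/2}>0$, and (7), (8) and (9) are equalities.

Equality in Hölder's inequality gives a constant $\rho>0$ with
$$v^3=\rho\,|\nabla\varphi|\quad\text{on }\Sigma.\tag{10}$$
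So $v$ and $u$ are smooth and positive up to $\Sigma$.

A gap of size $\varepsilon/r$ in either inequality of (6) would make (7) or (8) strict. By Lemma 3, therefore, $|\psi|=u^2$ and $|\eta|=v^2$ everywhere.

The metric $k=u^4h$ has scalar curvature $u^{-4}R_h\ge0$. It carries the harmonic spinor $u^{-2}\psi$, which has length one and so is parallel by (S2). Hence $k$ is flat. The same argument with $\eta$ shows that $v^4h$ is flat.

Put
$$s=\rho u/v=\rho(1+\varphi/v),\qquad f=s^2 .$$
The function $s\ge\rho$ is proper, and equals $\rho$ exactly on $\Sigma$. By (10), $|\nabla s|_k=1$ on $\Sigma$.

From now on derivatives are taken with respect to $k$. Both $k$ and $f^{-2}k=\rho^{-4}v^4h$ are flat, so the conformal transformation law of the Ricci tensor reads
$$\nabla^2f+\big(\Delta f-2|\nabla f|^2/f\big)k=0 .$$
Thus $\nabla^2f=\lambda k$ for a function $\lambda$, and substituting back gives $\lambda=|\nabla f|^2/(2f)=2|\nabla s|^2$. Since $k$ is flat, the divergence of $\nabla^2f=\lambda k$ gives $3\,d\lambda=d\lambda$. So $\lambda$ is constant, and its value on $\Sigma$ is $2$. We obtain
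$$|\nabla s|=1,\qquad\nabla^2s=s^{-1}(k-ds^2).$$

The flow of $\nabla s$ now identifies $N$ with $[\rho,\infty)\times\Sigma$, and $k$ with $ds^2+s^2\gamma$ for a fixed metric $\gamma$ on $\Sigma$. Since $k$ is flat, $\gamma$ has curvature $1$. The surface $\Sigma$ is connected because $N$ is. It is orientable because a distant level set of $s$ embeds in $\mathbb R^3$. So $(\Sigma,\gamma)$ is the unit sphere, and $(N,k)$ is the Euclidean region $\{|x|\ge\rho\}$ with $s=|x|$. Finally,
$$\varphi^4h=(1-v/u)^4k=(1-\rho/|x|)^4\delta .\qquad∎$$

## 5. Proof of Theorem 1

Apply Theorem 2 to the region outside any graph $\Sigma'$, with the metric $g$. Since $c>0$, we get
$$m(g)>m_{\rm reg}(\Sigma').$$
Hence $m(g)\ge m_{\rm ZAS}(\Sigma)$.

For the case of equality, let $g=\varphi^4h$ be a global harmonic resolution. Compute $I=\int_\Sigma|\nabla\varphi|^{4/3}$ in the metric $h$. We claim that
$$m_{\rm ZAS}(\Sigma)=-2(I/4\pi)^{3/2}.\tag{11}$$
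This identity is known [BJ, J1]. Here is a direct proof.

If $\varphi'$ is the $h$-potential of a graph $\Sigma'$, then its $g$-potential is $\varphi'/\varphi$. On $\Sigma'$ we have $|\nabla(\varphi'/\varphi)|_g=\varphi^{-3}|\nabla\varphi'|_h$ and $dA_g=\varphi^4dA_h$. Hence $I_g(\Sigma')=I_h(\Sigma')$, and we may work in the metric $h$.

As $t\downarrow0$, the level sets $\{\varphi=t\}$ are graphs converging smoothly to $\Sigma$. Their potentials are $(\varphi-t)/(1-t)$, so $I_h(\{\varphi=t\})\to I$. This proves "$\ge$" in (11).

Conversely, let $\Sigma_n\to\Sigma$ in $C^1$, with $h$-potentials $\varphi_n$. Let $w$ be the decaying $h$-harmonic function equal to $|\nabla\varphi|^{1/3}$ on $\Sigma$. Apply (3) to $w$, first on $M$ and then outside $\Sigma_n$. This gives
$$I=\int_\Sigma w|\nabla\varphi|=\int_{\Sigma_n}w|\nabla\varphi_n|\le\Big(\int_{\Sigma_n}w^4\Big)^{1/4}I_h(\Sigma_n)^{3/4}.$$
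By $C^1$ convergence, $\int_{\Sigma_n}w^4\to I$. So $\liminf I_h(\Sigma_n)\ge I$, which proves "$\le$" in (11).

Now $R_h=\varphi^4R_g\ge0$, and the definition of the ADM mass gives $m(g)=m(h)-2c$. By (11), the equality $m(g)=m_{\rm ZAS}(\Sigma)$ is exactly equality in (1) for $(M,h)$. Theorem 2 then shows that $(M,g)$ is a Schwarzschild ZAS.

Conversely, a Schwarzschild ZAS has the resolution $h=\delta$, $\varphi=1-\rho/|x|$. Here $I=4\pi\rho^{2/3}$, so (11) gives $m_{\rm ZAS}(\Sigma)=-2\rho=m(g)$. ∎
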